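\documentclass[10pt]{article}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{{\rm d}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\sR}{{}^{S}\!R}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bn}{\bar\nabla}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Kundt spacetimes in Lovelock gravity:\\ the complete class and a Birkhoff-type theorem\\ for closed wavefronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the vacuum field equations of an arbitrary Lovelock theory, in any dimension, for the entire Kundt class, including the off-diagonal (gyratonic) terms. Three of the five non-trivial components need only be imposed on a single hypersurface. This proves a conjecture made by \v{S}varc, Podolsk\'y and Hru\v{s}ka for the Einstein--Gauss--Bonnet theory. Our main result concerns closed wavefronts. It assumes a pointwise positivity condition which is automatic in Einstein's theory and, in the Gauss--Bonnet case, follows from an explicit curvature bound. We show that every rotating wavefront has a Killing vector, and that the spacetime is locally a near-horizon geometry unless a certain constant vanishes on all its wavefronts. Neither a symmetry nor an expansion in the couplings is assumed. In particular, the non-gyratonic solutions are direct products or {\it pp\,}-waves, and the intrinsic rigidity of extremal horizons extends to Lovelock gravity. Explicit solutions show that the positivity condition cannot be omitted.
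\end{abstract}

\noindent
PACS class: 04.20.Jb, 04.50.-h, 04.50.Kd, 04.30.-w, 04.70.Bw


\section{Introduction}
\label{Sec:Intro}

A spacetime belongs to the Kundt class \cite{Kundt} if it admits a null geodesic congruence without expansion, shear and twist. The class contains {\it pp\,}-waves, direct-product spacetimes, and the near-horizon geometries of extremal black holes \cite{KL}. In dimension ${D\ge4}$ its line element \cite{PZ,CHPP} can be written as
\begin{equation}
\dd s^2=h_{pq}\,(\dd x^p+W^p\dd u)(\dd x^q+W^q\dd u)-2\,\dd u\,\dd r+2U\,\dd u^2 . \label{metric}
\end{equation}
The congruence is generated by ${\bk=\partial_r}$. The surfaces of constant $u$ and $r$ are the \emph{wavefronts}. They have dimension ${N\equiv D-2}$ and carry the Riemannian metric $h_{pq}(u,x)$, which is used to move the indices ${p,q,m,n,o,s,t}$. The functions $W^p$ and $U$ depend on all the coordinates, with ${g_{up}=W_p}$ and ${g_{uu}=2U+W_pW^p}$. All fields are assumed smooth, and $r$ ranges over an interval containing zero.

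We impose the vacuum equations of a general \emph{Lovelock theory} \cite{Lovelock},
\begin{equation}
E^a{}_b\equiv-\frac12\sum_{j\ge0}\frac{\alpha_j}{2^{j}}\,
\delta^{a\,c_1d_1\ldots c_jd_j}_{b\,e_1f_1\ldots e_jf_j}\,
R^{e_1f_1}{}_{c_1d_1}\cdots R^{e_jf_j}{}_{c_jd_j}=0\,, \label{Lovelock}
\end{equation}
where $\delta$ is the determinant of Kronecker symbols and $\alpha_j$ are constants. The Einstein--Gauss--Bonnet (EGB) theory has ${\alpha_0=-2\Lambda_0}$, ${\alpha_1=1}$, ${\alpha_2=k}$ and no further terms. For ${k=0}$ it is Einstein's theory.

\v{S}varc, Podolsk\'y and Hru\v{s}ka \cite{SPH} derived the EGB equations for the non-gyratonic metrics, ${W^p=0}$, and divided the solutions into three subfamilies. They conjectured that one of their constraints is redundant. Ortaggio \cite{Ortaggio} treated all Lovelock theories for $r$-independent $W^p$, that is for recurrent $\bk$, and remarked that some of the resulting equations follow from the others. The EGB equations with gyratonic terms were derived and sorted into subclasses in the thesis of Nicek \cite{Nicek}, with which the EGB case of our Section~\ref{Sec:FEqs} therefore overlaps. These works give local systems of equations and particular solutions.

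Global results are available for Einstein's equations. Dunajski and Lucietti \cite{DL}, see also \cite{CDKL}, proved that a closed section of a rotating extremal vacuum horizon has a Killing vector. Colling \cite{Colling} extended this \emph{intrinsic rigidity} to all near-horizon geometries with ${R_{ab}v^av^b\ge0}$ for null $v^a$. Kami\'nski and Szereszewski \cite{KS} explained it by the Raychaudhuri equation for null hypersurfaces transversal to $\bk$. These results concern $u$-independent metrics, and Lovelock vacua can violate their curvature hypothesis even for arbitrarily small coupling (Section~\ref{SubS:horizons}). It is also known that a Kundt Einstein spacetime is locally a near-horizon geometry if a transversal non-expanding null hypersurface is \emph{assumed} to exist \cite{LSW,LS}.

Our first aim is to remove the restrictions on the theory and on $W^p$ simultaneously (Theorem~\ref{Th:local}). Our second and main aim is to determine the $u$-dependence of the solutions when the wavefronts are closed (Theorem~\ref{Th:global}). Under the positivity condition (\ref{positivity}) below, we prove that if ${\max U_{,rr}\neq0}$ on \emph{one} wavefront, then the \emph{whole} spacetime is locally
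\begin{equation}
\dd s^2=\Gamma(x)\big(\!-2\,\dd u\,\dd\rho+a\rho^2\dd u^2\big)
+h_{pq}(x)\,(\dd x^p-\rho K^p\dd u)(\dd x^q-\rho K^q\dd u)\,. \label{NHG}
\end{equation}
Here $a$ is a constant, and $K^p(x)$ is either zero or a Killing vector of $h_{pq}$ preserving $\Gamma$. This is a near-horizon geometry, which inherits the symmetries of its two-dimensional factor of constant curvature \cite{KLR,KL}. We are not aware of such a statement even in Einstein's theory.

Section~\ref{Sec:FEqs} contains the field equations and their integration in $r$. In Section~\ref{Sec:Evol} we turn the last of them into an exact evolution law for the wavefronts, and in Section~\ref{Sec:Closed} we use this law to prove the main theorem. Special cases and examples follow in Section~\ref{Sec:Examples}. The curvature of (\ref{metric}) and the Lovelock tensor are calculated in Appendices~\ref{appA} and~\ref{appB}.


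\section{Lovelock field equations for the complete Kundt class and their reduction}
\label{Sec:FEqs}

Let $\nabla_p$ and $\sR^{st}{}_{mn}$ be the connection and curvature of $h_{pq}$. The couplings enter the field equations only through the transverse tensors
\begin{equation}
\Pi_{(i)}{}^{p\ldots}_{q\ldots}\equiv\sum_{j\ge i}\frac{j!}{(j-i)!}\,\frac{\alpha_j}{2^{j-i}}\;
\delta^{p\ldots\,m_1n_1\ldots m_{j-i}n_{j-i}}_{q\ldots\,s_1t_1\ldots s_{j-i}t_{j-i}}\;
\sR^{s_1t_1}{}_{m_1n_1}\cdots\sR^{s_{j-i}t_{j-i}}{}_{m_{j-i}n_{j-i}}\,. \label{Pi}
\end{equation}
We need six of them:
\begin{align}
L&\equiv\Pi_{(0)}\,, & L^p_q&\equiv\Pi_{(0)}{}^p_q\,, & \sigma&\equiv\Pi_{(1)}\,, \nonumber\\
Q^p_q&\equiv\Pi_{(1)}{}^p_q\,, & P^{pm}_{qn}&\equiv\Pi_{(1)}{}^{pm}_{qn}\,, & T^{pms}_{qnt}&\equiv\Pi_{(2)}{}^{pms}_{qnt}\,.
\end{align}
They are independent of $r$, antisymmetric in each row of indices, and symmetric under the exchange of the two rows. By the second Bianchi identity they are \emph{divergence-free in every index}. In the EGB theory
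\begin{equation}
Q_{pq}=(1+2k\,\sR)\,h_{pq}-4k\,\sR_{pq}\,,\qquad T^{pms}_{qnt}=2k\,\delta^{pms}_{qnt}\,, \label{QEGB}
\end{equation}
so our $Q_{pq}$ is $-2$ times the tensor of the same name in \cite{SPH}.

We denote $\partial_r$ by a prime and put ${\cD\equiv\partial_u-\Lie_W+U\partial_r}$, where $\Lie$ is the Lie derivative on the wavefront. The remaining geometry is described by
\begin{align}
\omega_p&\equiv\tfrac12W'_p\,,\qquad
\chi_{pq}\equiv\tfrac12h_{pq,u}-\nabla_{(p}W_{q)}\,,\qquad
\Phi\equiv U''+3\,\omega_p\omega^p\,, \nonumber\\
A_{pq}&\equiv\nabla_p\omega_q+\omega_p\omega_q\,,\qquad B_{pq}\equiv A_{(pq)}\,,\qquad F_{pq}\equiv2A_{[pq]}\,, \nonumber\\
C_{pq}{}^m&\equiv(\nabla_p-\omega_p)\chi_q^m-(\nabla_q-\omega_q)\chi_p^m\,, \label{defs}\\
Y_p&\equiv\cD\omega_p+\chi_{pq}\,\omega^q-\nabla_pU'\,, \nonumber\\
X_p^q&\equiv\cD(\chi_p^q)+\chi_p^m\chi_m^q-U'\chi_p^q+\nabla_p\nabla^qU-\omega_p\nabla^qU-\omega^q\nabla_pU\,. \nonumber
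\end{align}
Here $\omega_p$ is the \emph{rotation form} of the wavefront, and $\chi_{pq}$ is its extrinsic curvature along the null normal
\begin{equation}
\bl=\partial_u-W^p\partial_p+U\partial_r\,,\qquad \bk\cdot\bl=-1\,.
\end{equation}

We project (\ref{Lovelock}) onto the frame ${\{\bk,\bl,\partial_p\}}$, see Appendix~\ref{appB}. The $kk$-component vanishes identically. The others are as follows.

\begin{itemize}
\item The $kp$-component restricts the $r$-dependence of the gyratonic terms,
\begin{equation}
Q^{pq}\,\omega'_q=0\,. \label{kp}
\end{equation}

\item The $kl$-component is the scalar constraint
\begin{equation}
L-2\,Q^{pq}B_{pq}=0\,. \label{kl}
\end{equation}

\item The $pq$-component reads
\begin{align}
L^p_q+2\Phi\,Q^p_q-4P^{pm}_{qn}B^n_m
&+T^{pms}_{qnt}\big(4A^n{}_mA_s{}^t-F_{ms}F^{nt}\big) \nonumber\\
&+2\,T^{pms}_{qnt}\big(\omega'_m\,C^{nt}{}_s+\omega'^n\,C_{ms}{}^t\big)=0\,. \label{pq}
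\end{align}

\item The $lp$-component, ${J_p\equiv E(\bl,\partial_p)}$, gives
\begin{equation}
J^p=Q^p_q\,Y^q-\tfrac12P^{pm}_{nt}\,C^{nt}{}_m
-T^{pms}_{qnt}\big(A^q{}_m\,C^{nt}{}_s+\tfrac12\,C_{ms}{}^qF^{nt}\big)=0\,. \label{lp}
\end{equation}

\item The $ll$-component, ${H\equiv E(\bl,\bl)}$, gives
\begin{equation}
H=-Q^p_q\,X^q_p+\tfrac12\,T^{pms}_{qnt}\,C_{pm}{}^q\,C^{nt}{}_s=0\,. \label{ll}
\end{equation}
\end{itemize}

These equations are not independent. Since $Q^{pq}$ is divergence-free, the $r$-derivative of the left-hand side of (\ref{kl}) equals ${-2(\nabla_p+2\omega_p)(Q^{pq}\omega'_q)}$. This vanishes by (\ref{kp}).

Suppose next that (\ref{kp})--(\ref{pq}) hold. Then ${E^{ab}=Hk^ak^b-k^aJ^b-J^ak^b}$, with $J^a$ tangent to the wavefronts. Let $\bn$ be the spacetime connection. From ${\sqrt{-g}=\sqrt h}$ and (\ref{connection}) we have
\begin{equation*}
\bn_ak^a=0\,,\quad \bn_aJ^a=\nabla_pJ^p\,,\quad \bn_{\bk}J=J'^p\partial_p-\omega_pJ^p\,\bk\,,\quad \bn_J\bk=-\omega_pJ^p\,\bk\,.
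\end{equation*}
The identity ${\bn_aE^{ab}=0}$ therefore becomes
\begin{equation}
J'^p=0\,,\qquad H'=(\nabla_p-2\omega_p)J^p\,. \label{Bianchi}
\end{equation}
Hence $J^p$ and $H$ vanish everywhere if they vanish at ${r=0}$. This use of the contracted Bianchi identity is familiar from Einstein's theory. Here it yields:

\begin{theorem}\label{Th:local}
The Kundt metric (\ref{metric}) solves the Lovelock equations if, and only if, (\ref{kp}) and (\ref{pq}) hold for all $r$, and (\ref{kl}), (\ref{lp}), (\ref{ll}) hold on the hypersurface ${r=0}$.
\end{theorem}

In particular, the part of $H$ linear in $r$ vanishes as a consequence of (\ref{kp})--(\ref{lp}). For the EGB theory with ${W^p=0}$, this is the statement conjectured in footnote~2 of \cite{SPH}. Further integration depends on the rank of $Q_{pq}$.

\subsection{Case ${\det Q_{pq}\neq0}$}
\label{SubS:generic}

Equation (\ref{kp}) gives ${\omega'_p=0}$, and (\ref{pq}) then shows that $\Phi$ is independent of $r$. Thus
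\begin{equation}
W_p=2r\,\omega_p(u,x)+e_p(u,x)\,,\qquad U=\tfrac12\,b(u,x)\,r^2+c(u,x)\,r+d(u,x)\,. \label{poly}
\end{equation}
By (\ref{Riemann}), the curvature has no components of positive boost weight, so it is of type~II or more special.

Equations (\ref{kl}) and (\ref{pq}) now involve only the \emph{wavefront data} ${(h_{pq},\omega_p,b)}$ and contain no $u$-derivatives. Contracting (\ref{pq}) with the inverse of $Q^p_q$ expresses ${b=\Phi-3\omega_p\omega^p}$ in terms of $h_{pq}$ and $\omega_p$.

The remaining equations (\ref{lp}) and (\ref{ll}) are needed only at ${r=0}$. Let a dot denote ${\partial_u-\Lie_e}$, and put
\begin{equation}
\theta\equiv\chi^p_p\,,\qquad \vartheta\equiv Q^{pq}\chi_{pq}\,,\qquad
\cO f\equiv\nabla_p\big[Q^{pq}(\nabla_qf-2\omega_qf)\big]\,. \label{operator}
\end{equation}
Using ${\chi'_{pq}=-2\nabla_{(p}\omega_{q)}}$, we find at ${r=0}$
\begin{align}
\chi_{pq}&=\tfrac12\dot h_{pq}\,,\qquad Y_p=\dot\omega_p+\chi_{pq}\,\omega^q-\nabla_pc\,, \nonumber\\
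Q^p_qX^q_p&=Q^p_q\big(\dot\chi^q_p+\chi^m_p\chi^q_m\big)-c\,\vartheta+\cO d\,, \label{atzero}
\end{align}
where the dot in $\dot\chi^q_p$ acts on the mixed tensor. So (\ref{lp}) is a linear inhomogeneous equation for ${(e_p,c)}$, and (\ref{ll}) is one for $d$. Since $r$ has disappeared from the system, every solution extends by (\ref{poly}) to all real $r$.

\subsection{Case ${\det Q_{pq}=0}$ with ${Q_{pq}\neq0}$}
\label{SubS:singular}

Now (\ref{kp}) only requires $W''_p$ to lie in the kernel of $Q^{pq}$. Because ${Q^p_qQ^q_p>0}$, equation (\ref{pq}) still determines $U''$ from $h_{pq}$ and $W_p$. If ${W''_p=0}$, we recover (\ref{poly})--(\ref{atzero}). Solutions with an arbitrary $r$-dependence of $W_p$ also occur, see Section~\ref{SubS:sharp}.

\subsection{Case ${Q_{pq}=0}$}

Equation (\ref{kp}) is empty, and (\ref{kl}) reduces to ${L=0}$. The function $U$ enters the system only through $\Phi$, $Y_p$ and $X^q_p$, each of which is multiplied by $Q_{pq}$. It is thus \emph{completely arbitrary}. This freedom, found for ${\omega_p=0}$ in \cite{Ortaggio,SPH}, persists for all gyratonic terms.


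\section{Exact evolution law for the wavefronts}
\label{Sec:Evol}

In Einstein's theory, (\ref{ll}) is a Raychaudhuri equation. In other Lovelock theories it contains a term quadratic in ${\nabla_m\chi_{pq}}$, which has no definite sign and cannot be bounded by $\chi_{pq}$. We now show that this term becomes part of a total divergence when the equation is written for $\vartheta$. Throughout Sections~\ref{Sec:Evol} and~\ref{Sec:Closed} the metric has the form (\ref{poly}), and $\chi_{pq}$, $C_{pq}{}^m$, $Y_p$, $X^q_p$ are evaluated at ${r=0}$.

For ${\dot h_{pq}=2\chi_{pq}}$, the standard variation of the curvature is
\begin{equation}
(\sR^{nt}{}_{ms})^{\textstyle\cdot}=-4\nabla_{[m}\nabla^{[n}\chi_{s]}^{t]}-\sR^{ot}{}_{ms}\,\chi^n_o-\sR^{no}{}_{ms}\,\chi^t_o\,.
\end{equation}
By (\ref{Pi}) we have ${\dot Q^p_q=\frac12T^{pms}_{qnt}(\sR^{nt}{}_{ms})^{\textstyle\cdot}}$, so that
\begin{equation}
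\dot Q^p_q=-T^{pms}_{qnt}\big(2\nabla_m\nabla^n\chi^t_s+\sR^{ot}{}_{ms}\,\chi^n_o\big)\,. \label{Qdot}
\end{equation}
Expanding the determinant in $P^{op}_{nq}$ along the index $o$ gives the algebraic identity
\begin{equation}
P^{op}_{nq}=\delta^o_n\,Q^p_q-\delta^o_q\,Q^p_n-T^{pms}_{qnt}\,\sR^{ot}{}_{ms}\,. \label{Pexp}
\end{equation}
We contract (\ref{Qdot}) with $\chi^q_p$ and eliminate its curvature term using (\ref{Pexp}) contracted with ${\chi^n_o\chi^q_p}$. The result is
\begin{equation}
Q^p_q\big(\dot\chi^q_p+\chi^m_p\chi^q_m\big)=\dot\vartheta+\theta\vartheta
-P^{pm}_{qn}\chi^q_p\chi^n_m+2\,T^{pms}_{qnt}\,\chi^n_m\nabla_p\nabla^q\chi^t_s\,. \label{step1}
\end{equation}

Next we introduce the symmetric tensor
\begin{equation}
Z^p_q\equiv T^{pms}_{qnt}\,\chi^n_m\chi^t_s\,.
\end{equation}
Since $T$ is divergence-free, ${\nabla^qZ^p_q=2\,T^{pms}_{qnt}\chi^n_m\nabla^q\chi^t_s}$, and hence
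\begin{equation}
\nabla_p\nabla_qZ^{pq}=2\,T^{pms}_{qnt}\big(\chi^n_m\nabla_p\nabla^q\chi^t_s+\nabla_p\chi^n_m\,\nabla^q\chi^t_s\big)\,. \label{step2}
\end{equation}
The antisymmetry of $T$ turns the quadratic term of (\ref{ll}) into
\begin{align}
-\tfrac12\,T^{pms}_{qnt}\,C_{pm}{}^qC^{nt}{}_s
&=2\,T^{pms}_{qnt}\big[(\nabla_p-\omega_p)\chi^n_m\big]\big[(\nabla^q-\omega^q)\chi^t_s\big] \nonumber\\
&=2\,T^{pms}_{qnt}\,\nabla_p\chi^n_m\nabla^q\chi^t_s-2\,\omega_q\nabla_pZ^{pq}+2Z^{pq}\omega_p\omega_q \nonumber\\
&=2\,T^{pms}_{qnt}\,\nabla_p\chi^n_m\nabla^q\chi^t_s-2\nabla_p(Z^{pq}\omega_q)+2Z^{pq}B_{pq}\,. \label{step3}
\end{align}
The last term of (\ref{step1}) and the first term of (\ref{step3}) add up exactly to (\ref{step2}). In view of (\ref{atzero}), the equation ${H=0}$ is thus equivalent to
\begin{equation}
\dot\vartheta+(\theta-c)\,\vartheta+M(\chi)+\cO d+\nabla_p\big(\nabla_qZ^{pq}-2\omega_qZ^{pq}\big)=0\,, \label{evolution}
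\end{equation}
where
\begin{equation}
M(\chi)\equiv-\big(P^{pm}_{qn}-2\,T^{pms}_{qnt}B^t_s\big)\chi^q_p\chi^n_m \label{M}
\end{equation}
is a \emph{purely algebraic} quadratic form, determined by $h_{pq}$ and $\omega_p$.

Let the wavefront now be a closed manifold $\Sigma$, and consider its Jacobson--Myers entropy \cite{JM},
\begin{equation}
\cS(u)\equiv\int_\Sigma\sigma\,.
\end{equation}
All integrals are taken with the volume element of $h_{pq}$. The density $\sigma$ is itself a Lovelock Lagrangian, whose field-equation tensor is ${-\frac12Q_{pq}}$. Therefore ${\cS_{,u}=\int_\Sigma\vartheta}$. Moreover, ${\partial_u\int_\Sigma f=\int_\Sigma(\dot f+\theta f)}$ for any function $f$. Integrating (\ref{evolution}) we obtain
\begin{equation}
\cS_{,uu}=\int_\Sigma c\,\vartheta-\int_\Sigma M(\chi)\,. \label{entropy}
\end{equation}
To linear order in $\chi_{pq}$, relations of this kind are known from studies of the second law for black holes \cite{SW}. For Kundt spacetimes, (\ref{entropy}) is exact.


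\section{Solutions with closed wavefronts}
\label{Sec:Closed}

We now consider vacuum metrics (\ref{metric}) on ${I_u\times I_r\times\Sigma}$, where $I_u$, $I_r$ are open intervals and $\Sigma$ is compact, connected and without boundary. At every point we require the \emph{positivity condition}
\begin{equation}
\begin{aligned}
&Q_{pq}\ \hbox{is positive definite, and}\\
&M(\xi)>0\ \hbox{for all symmetric}\ \xi_{pq}\neq0\ \hbox{with}\ Q^{pq}\xi_{pq}=0\,.
\end{aligned} \label{positivity}
\end{equation}
The solution then belongs to the case of Section~\ref{SubS:generic}, and we may take ${I_r=\mathbb{R}}$.

In Einstein's theory ${Q_{pq}=h_{pq}}$ and ${M(\xi)=|\xi|^2-(\xi^p_p)^2}$, so (\ref{positivity}) always holds. By continuity, it holds in any Lovelock theory with ${\alpha_1>0}$ when the curvature components $\sR_{mnpq}$ and $B_{pq}$ are sufficiently small. In the EGB theory it is enough that
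\begin{equation}
2\,(D-2)(D-3)(D-4)\,|k|\,\mathcal{R}<1\,, \label{bound}
\end{equation}
where $\mathcal{R}$ bounds the moduli of the sectional curvatures of $h_{pq}$ and of the eigenvalues of $B_{pq}$.

To verify this, put ${\epsilon=2(N-1)(N-2)|k|\mathcal{R}}$, so that (\ref{bound}) means ${\epsilon<1/N}$. In any orthonormal frame ${|Q_{ii}-1|\le\epsilon}$, so $Q_{pq}$ is positive definite. In an eigenframe of $\xi$, with eigenvalues $\lambda_i$, we have ${M=-\sum_{i\neq j}m_{ij}\lambda_i\lambda_j}$, where
\begin{equation*}
|m_{ij}-1|\le\big[\,2(N-2)(N-3)+4(N-2)\,\big]\,|k|\mathcal{R}=\epsilon\,.
\end{equation*}
The constraint ${Q^{pq}\xi_{pq}=0}$ gives ${(\xi^p_p)^2\le N\epsilon^2|\xi|^2}$. Hence ${M\ge[1-N\epsilon^2-(N-1)\epsilon]\,|\xi|^2>0}$.

\subsection{The elliptic operator and the shifts of $r$}

The operator $\cO$ is elliptic, and its adjoint is
\begin{equation}
\cO^*f=Q^{pq}\big(\nabla_p\nabla_qf+2\omega_p\nabla_qf\big)\,.
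\end{equation}
We use three properties of these operators.

\begin{itemize}
\item[(O1)] \emph{The equation ${\cO f=f_0}$ is solvable if, and only if, ${\int_\Sigma f_0=0}$.} By the strong maximum principle the kernel of $\cO^*$ consists of the constants, and the Fredholm alternative applies.

\item[(O2)] \emph{The kernel of $\cO$ is spanned by a function ${\Gamma>0}$.} The kernel is one-dimensional because $\cO$ has index zero. A real second-order elliptic operator on a closed connected manifold has a positive eigenfunction \cite[Lemma~4.1]{AMS}. Integration over $\Sigma$ shows that here its eigenvalue is zero. We normalize it by ${\int_\Sigma\Gamma=1}$.

\item[(O3)] \emph{If a variation with ${\delta h_{pq}=0}$ and ${\delta\omega_p=\nabla_pf}$ preserves (\ref{kl}), then $f$ is constant on $\Sigma$.} Indeed, the variation of (\ref{kl}) is ${-2\,\cO^*f=0}$.
\end{itemize}

The map ${(f,\lambda)\mapsto(\cO f+\lambda,\int_\Sigma f)}$, with ${\lambda\in\mathbb{R}}$, is therefore an isomorphism of the appropriate H\"older spaces, and it depends smoothly on $u$. So $\Gamma$ is smooth in $u$, and the solutions in (O1) can be chosen smooth in $u$.

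The substitution ${r\to r+\varphi(u,x)}$ preserves the form (\ref{metric}), (\ref{poly}). It leaves ${h_{pq},\omega_p,b}$ unchanged, and thus also $Q_{pq}$, the form $M$, the operator $\cO$ and the entropy $\cS$. The other functions become
\begin{align}
\tilde e_p&=e_p-(\nabla_p\varphi-2\omega_p\varphi)\,,\qquad
\tilde c=c+b\varphi+2\omega^p\nabla_p\varphi\,, \nonumber\\
\tilde d&=d+c\varphi-\dot\varphi+\tfrac12b\varphi^2+2\varphi\,\omega^p\nabla_p\varphi-\tfrac12|\nabla\varphi|^2\,. \label{shift}
\end{align}
Consequently,
\begin{equation}
\tilde\chi_{pq}=\chi_{pq}+\nabla_p\nabla_q\varphi-2\nabla_{(p}\big(\omega_{q)}\varphi\big)\,,\qquad
\tilde\vartheta=\vartheta+\cO\varphi\,. \label{shiftchi}
\end{equation}
The law (\ref{entropy}) must hold after every such shift. We apply it three times.

\subsection{Symmetry of each wavefront}
\label{SubS:step1}

Fix a value of $u$. Following the ansatz of \cite{DL}, but with $\Gamma$ taken from (O2), we define
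\begin{equation}
K_p\equiv\nabla_p\Gamma-2\Gamma\omega_p\,,\qquad a\equiv b\,\Gamma+2\omega^p\nabla_p\Gamma\,. \label{Ka}
\end{equation}
By (O2), $K_p$ vanishes identically if, and only if, $\omega_p$ is exact. Otherwise we call the wavefront \emph{rotating}. The law (\ref{entropy}) will play the role that the Raychaudhuri equation has in \cite{KS}.

Consider the auxiliary metric (\ref{metric}), (\ref{poly}) with ${h_{pq},\omega_p,b}$ frozen at the chosen value of $u$, and with ${e_p=0}$, ${c=d=0}$. At ${r=0}$ the tensors $\chi$, $C$, $Y$, $X$ all vanish, so this metric is a vacuum solution by Theorem~\ref{Th:local}.

Shift it by ${\varphi=\Gamma}$. Then
\begin{equation*}
\tilde e_p=-K_p\,,\qquad \tilde c=a\,,\qquad \tilde\chi_{pq}=\nabla_{(p}K_{q)}\,,\qquad \tilde\vartheta=\cO\Gamma=0\,.
\end{equation*}
The entropy of the auxiliary metric is constant, so (\ref{entropy}) gives ${\int_\Sigma M(\tilde\chi)=0}$. By (\ref{positivity}) this forces ${\tilde\chi_{pq}=0}$, that is ${\Lie_Kh_{pq}=0}$.

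Equation (\ref{lp}) now reduces to ${\tilde Y_p=0}$, which reads ${\Lie_K\omega_p=\nabla_pa}$. Property (O3) with ${\delta=\Lie_K}$ shows that $a$ is constant on $\Sigma$, and so ${\Lie_K\omega_p=0}$. It follows that $\Lie_K$ commutes with $\cO$. Thus $\Lie_K\Gamma$ is a constant multiple of $\Gamma$, and the multiple is zero because $\Lie_K\Gamma$ vanishes at a maximum of $\Gamma$. Altogether,
\begin{equation}
\Lie_Kh_{pq}=0\,,\qquad \Lie_K\omega_p=0\,,\qquad \Lie_K\Gamma=0\,,\qquad a=a(u)\,. \label{rigid}
\end{equation}

The third relation means ${2\Gamma\omega^p\nabla_p\Gamma=|\nabla\Gamma|^2}$, so (\ref{Ka}) gives
\begin{equation}
b=\frac a\Gamma-\frac{|\nabla\Gamma|^2}{\Gamma^2}\,. \label{ba}
\end{equation}
Since $\Gamma$ has a critical point, $a$ is positive, zero or negative exactly when $\max_\Sigma b$ is.

\subsection{Conservation of the entropy}
\label{SubS:step2}

We return to the original $u$-dependent metric and shift it by ${\varphi=\Gamma(u,x)}$. Because $K^p$ is a Killing vector on every wavefront, (\ref{shift}) and (\ref{shiftchi}) give ${\tilde\chi_{pq}=\chi_{pq}}$ and ${\tilde c=c+a(u)}$. The two versions of (\ref{entropy}) thus differ only by the term ${a\int_\Sigma\vartheta}$. Therefore
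\begin{equation}
a\,\cS_{,u}=0\,. \label{aS}
\end{equation}

\subsection{Integration for constant entropy}
\label{SubS:step3}

Suppose that $\cS$ is constant on an interval of $u$. Then ${\int_\Sigma\vartheta=0}$, so by (O1) and (\ref{shiftchi}) a shift achieves ${\vartheta=0}$ on this interval. Equations (\ref{entropy}) and (\ref{positivity}) then imply ${\chi_{pq}=0}$.

With ${\dot h_{pq}=0}$, equations (\ref{lp}) and (\ref{ll}) reduce to
\begin{equation}
\dot\omega_p=\nabla_pc\,,\qquad \cO d=0\,.
\end{equation}
Property (O3), with $\delta$ given by the dot, shows that ${c=c(u)}$ and ${\dot\omega_p=0}$. Property (O2) gives ${d=d_0(u)\,\Gamma}$.

We drag the coordinates $x^p$ along ${\partial_u-e^p\partial_p}$, which is possible on the whole interval because $\Sigma$ is compact. This sets ${e_p=0}$. Now $h_{pq}$ and $\omega_p$ are independent of $u$, and hence so are $b$, $\Gamma$, $K^p$ and $a$. From (\ref{Ka})--(\ref{ba}) we have ${(b+4\omega_p\omega^p)\Gamma^2=a\Gamma+|K|^2}$. The substitution ${r=\Gamma\rho}$ therefore yields
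\begin{align}
\dd s^2={}&\Gamma\big[-2\,\dd u\,\dd\rho+\big(a\rho^2+2c(u)\rho+2d_0(u)\big)\dd u^2\big] \nonumber\\
&+h_{pq}(\dd x^p-\rho K^p\dd u)(\dd x^q-\rho K^q\dd u)\,.
\end{align}

The functions $c$ and $d_0$ can be removed locally in $u$. First let ${\rho\to\rho+\psi(u)}$ with ${\psi_{,u}=\frac12a\psi^2+c\psi+d_0}$. This removes $d_0$ and replaces $c$ by ${c+a\psi}$. The new term ${\psi K^p\dd u}$ is absorbed by a $u$-dependent flow along $K^p$. Then introduce $\hat u(u)$ with ${\hat u_{,uu}=(c+a\psi)\,\hat u_{,u}}$, and put ${\rho=\hat u_{,u}\,\hat\rho}$. After dropping the hats we arrive at (\ref{NHG}).

Finally, suppose that ${a\neq0}$ for some $u$, and let $I$ be the corresponding component of the open set ${\{u:a\neq0\}}$. By (\ref{aS}) the entropy is constant on $I$. As just shown, $a$ is then constant on $I$. By continuity of $a$, the interval $I$ has no endpoint inside $I_u$, so ${I=I_u}$.

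\subsection{Non-rotating solutions with ${a=0}$}

Let ${a=0}$ and ${K^p=0}$ for all $u$. Apply the shift ${\varphi=s\,\Gamma}$ with a constant $s$. By (\ref{shift}) and (\ref{ba}) it leaves $e_p$ and $c$ unchanged, while ${\tilde d=d+s\,(c\,\Gamma-\dot\Gamma)}$. Both $d$ and $\tilde d$ solve (\ref{evolution}), so (O2) gives ${c\,\Gamma-\dot\Gamma=\beta(u)\,\Gamma}$ for some function $\beta$.

The function ${\hat\Gamma\equiv\Gamma\exp\int\!\beta\,\dd u}$ then satisfies ${c\,\hat\Gamma=\dot{\hat\Gamma}}$. The shifts ${\varphi=s\,\hat\Gamma}$ are thus isometries, and ${\hat\Gamma\partial_r}$ is a \emph{null Killing vector}. If ${\omega_p=0}$, then ${\hat\Gamma=\hat\Gamma(u)}$. In that case the dual form ${-\hat\Gamma\dd u}$ is closed, so the Killing vector is covariantly constant.

\medskip
Collecting the results of this section, we have proved:

\begin{theorem}\label{Th:global}
Consider a Kundt vacuum solution (\ref{metric}) of any Lovelock theory on ${I_u\times I_r\times\Sigma}$, with $\Sigma$ closed and connected, which satisfies (\ref{positivity}). Then (\ref{poly}) and (\ref{rigid}) hold. In particular, every rotating wavefront has a non-zero Killing vector preserving its data. Moreover, exactly one of the following alternatives occurs.
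\begin{itemize}
\item[(i)] The entropy $\cS$ is constant. Then, locally in $u$ and globally in $r$ and on $\Sigma$, the spacetime is the near-horizon geometry (\ref{NHG}).
\item[(ii)] The entropy is not constant. Then ${\max_\Sigma U_{,rr}=0}$ for every $u$. If the wavefronts are non-rotating, there is a null Killing vector along $\bk$. If ${\omega_p=0}$, the spacetime is a pp-wave.
\end{itemize}
Thus (i) holds as soon as ${\max_\Sigma U_{,rr}\neq0}$ on a single wavefront.
\end{theorem}


\section{Special subclasses and explicit examples}
\label{Sec:Examples}

\subsection{Non-gyratonic and recurrent solutions}

The metrics of \cite{SPH,Ortaggio} have ${\omega_p=0}$. Then $\Gamma$ is constant on $\Sigma$, ${K^p=0}$, and ${b=a/\Gamma}$. Under the assumptions of Theorem~\ref{Th:global} there are only two possibilities:
\begin{itemize}
\item for ${b\neq0}$, the spacetime is locally the \emph{direct product} of dS$_2$ or AdS$_2$ with a fixed metric on $\Sigma$;
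\item for ${b=0}$, it is a \emph{pp-wave}.
\end{itemize}
Here $h_{pq}$ was allowed to depend on $u$ and need not be an Einstein metric.

Alternative (ii) is realized, for example, for ${\alpha_0=0}$ by flat tori with a metric $h_{pq}(u)$ and ${W^p=0=U}$. The only field equation is then ${\theta_{,u}+|\chi|^2=0}$. These are plane waves in the Rosen form.

\subsection{Einstein's theory}

For ${k=0}$, equations (\ref{kl}) and (\ref{pq}) are equivalent to
\begin{equation}
\sR_{pq}=2B_{pq}+\lambda h_{pq}\,,\qquad b=\lambda+\nabla_p\omega^p-2\omega_p\omega^p\,,\qquad \lambda\equiv2\Lambda_0/N\,. \label{Einstein}
\end{equation}
Integrating the definition (\ref{Ka}) of $a$ and using ${\Lie_K\Gamma=0}$, we recover the relation known for extremal horizons \cite{KL},
\begin{equation}
a\,{\rm Vol}(\Sigma)=\int_\Sigma\big(\lambda\Gamma+\omega_pK^p\big)=\int_\Sigma\Big(\lambda\Gamma-\frac{|K|^2}{2\Gamma}\Big)\,.
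\end{equation}
For ${\Lambda_0\le0}$ we thus have ${a<0}$, unless ${\Lambda_0=0}$ and ${K^p=0}$. In that exceptional case (\ref{ba}) gives ${b=-4\omega_p\omega^p}$, and integrating the second equation in (\ref{Einstein}) shows that ${\omega_p=0}$.

Therefore \emph{every Kundt Einstein spacetime with closed wavefronts and ${\Lambda_0<0}$ is locally a near-horizon geometry. For ${\Lambda_0=0}$, the only other possibility is a pp-wave with Ricci-flat wavefronts.}

\subsection{Extremal horizons in Lovelock gravity}
\label{SubS:horizons}

The near-horizon limit \cite{KL} of a Lovelock vacuum with a degenerate Killing horizon is again a vacuum solution. It has the form (\ref{poly}) with $u$-independent data and ${e_p=0}$, ${c=d=0}$. Theorem~\ref{Th:global} thus extends the intrinsic rigidity of \cite{DL,CDKL} to all Lovelock theories: \emph{a closed rotating horizon section satisfying (\ref{positivity}) has a Killing vector, and its near-horizon geometry is (\ref{NHG}).}

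This is not covered by \cite{Colling,KS}. For example, take the five-dimensional EGB product solution whose wavefront has constant curvature ${\kappa=\Lambda_0/3\neq0}$. Equation (\ref{pq}) gives ${b=2\kappa/(1+4k\kappa)}$. A null vector with unit transverse part then has ${R_{ab}v^av^b=2\kappa-b=8k\kappa^2/(1+4k\kappa)}$. This is negative for arbitrarily small ${k<0}$, although (\ref{bound}) holds.

Rotating solutions satisfying our assumptions also exist. In the five-dimensional EGB theory, let $\Sigma$ be a squashed three-sphere with unit Hopf form $\eta_p$. Denote by $\tau^2$ the sectional curvature of the planes containing $\eta^p$, and by $\kappa$ that of the plane orthogonal to it, where ${\kappa+3\tau^2>0}$. Take ${\omega_p=w\,\eta_p}$ with constant $w$. Then ${B_{pq}=w^2\eta_p\eta_q}$ and ${F_{pq}F^{pq}=8\tau^2w^2}$. Equations (\ref{kl}) and (\ref{pq}) become
\begin{align}
\kappa+2\tau^2-\Lambda_0&=(1+4k\kappa)\,w^2\,, \nonumber\\
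\kappa-\Lambda_0+(1+4k\kappa)\,\Phi&=24k\,\tau^2w^2\,, \\
\tau^2-\Lambda_0+(1+4k\tau^2)\,\Phi&=2w^2\,. \nonumber
\end{align}
For ${k=0=\Lambda_0}$ the solution is ${-\kappa=w^2=\Phi=\tau^2}$, which is the extremal Myers--Perry horizon with equal spins. The Jacobian with respect to ${(\kappa,w^2,\Phi)}$ equals $3$ there. The solution thus persists for small $k\tau^2$ and $\Lambda_0/\tau^2$, with $b$ close to $-2\tau^2$. By Theorem~\ref{Th:global}, any Kundt vacuum that obeys (\ref{positivity}) and contains one such wavefront is locally the corresponding metric (\ref{NHG}).

\subsection{Solutions violating the positivity condition}
\label{SubS:sharp}

Both of the following examples solve the five-dimensional EGB theory with ${4k\Lambda_0=-1}$. In this dimension ${L=\sR-2\Lambda_0}$, ${L_{pq}=L\,h_{pq}-2\,\sR_{pq}}$ and ${P^{pm}_{qn}=\delta^{pm}_{qn}}$.

\begin{itemize}
\item \emph{Singular $Q_{pq}$.} Let $\Sigma$ be the product of a circle, with arc length $z$, and a closed surface of constant curvature $\Lambda_0$. By (\ref{QEGB}), $Q^p_q$ is the projector onto the surface. Take ${W^p\partial_p=W(r,u,z)\,\partial_z}$ and ${U=U(r,u,z)}$. Then $C$ and $F$ vanish, while $\omega$, $A$, $Y$, $X$ have only $z$-components. The whole system (\ref{kp})--(\ref{ll}) reduces to
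\begin{equation}
U''=\Lambda_0+W'_{,z}-\tfrac14(W')^2\,.
\end{equation}
The function $W(r,u,z)$ is \emph{arbitrary}, so even (\ref{poly}) fails. For ${W''\neq0}$ the curvature has a component of boost weight $+1$. Similar underdetermined product solutions were found in \cite{MD}.

\item \emph{Positive definite $Q_{pq}$ and indefinite $M$.} Let ${k<0}$, ${W^p=0}$ and ${U=\frac12\Lambda_0r^2}$. Let $h_{pq}(u)$ be a family of diagonal left-invariant metrics on $SU(2)$ with ${\sR=2\Lambda_0}$. Then ${Q_{pq}=-4k\,\sR_{pq}}$, and (\ref{kl}), (\ref{pq}) hold identically, cf.\ \cite[Sec.~4.2.1]{Ortaggio}.

These metrics are invariant under the automorphisms that reverse two of the three frame vectors. So every vector field constructed from them vanishes, in particular $J^p$ and $\nabla_qZ^{pq}$. Also ${\vartheta=2k\,\sR_{,u}=0}$. Equation (\ref{evolution}) thus reduces to
\begin{equation}
M(\chi)=|\chi|^2-\theta^2=0\,.
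\end{equation}

Consider the squashed sphere with ${\kappa=-\frac23\tau^2}$, scaled to have ${\sR=2\Lambda_0}$. Its Ricci eigenvalues are positive and in the ratio ${1:1:6}$, so $Q_{pq}$ is positive definite. Near it, the diagonal metrics with ${\sR=2\Lambda_0}$ form a surface. In terms of the eigenvalues $\lambda_i$ of $\chi$, the tangent plane at this point is ${\lambda_1+\lambda_2+6\lambda_3=0}$. On this plane ${M(1,-1,0)=2}$ and ${M(3,3,-1)=-6}$.

Hence $M$ is locally a Lorentzian metric on the surface, and each of its null curves gives a vacuum solution. Along such a curve ${\theta^2=|\chi|^2\neq0}$, so the volume of the wavefronts changes although ${b=\Lambda_0\neq0}$. The second line of (\ref{positivity}) therefore cannot be omitted either.
\end{itemize}


\section{Conclusions}

We have written the vacuum equations of every Lovelock theory for the complete Kundt class in the closed form (\ref{kp})--(\ref{ll}). Three of them are needed on one hypersurface only (Theorem~\ref{Th:local}), which settles the conjecture of \cite{SPH}. For invertible $Q_{pq}$, the $r$-dependence is always given by (\ref{poly}).

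For closed wavefronts satisfying (\ref{positivity}), the exact law (\ref{entropy}) also controls the $u$-dependence. The spacetime is locally the near-horizon geometry (\ref{NHG}), unless ${\max_\Sigma U_{,rr}=0}$ on all wavefronts and the entropy varies (Theorem~\ref{Th:global}). For the metrics studied in \cite{SPH,Ortaggio}, this leaves only direct products and {\it pp\,}-waves.

Three problems are not solved here. We have not classified the solutions of the wavefront equations (\ref{kl}), (\ref{pq}), which in higher dimensions is an open problem already in Einstein's theory. We have not decided whether alternative (ii) can occur with rotating wavefronts. Finally, the $r$-dependence for singular $Q_{pq}$ has not been integrated in general.


\appendix

\section{Connection and curvature of the general Kundt metric}
\label{appA}

The non-trivial commutators of the frame ${\{\bk,\bl,\partial_p\}}$ are
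\begin{equation}
[\bk,\bl]=-2\omega^p\partial_p+U'\bk\,,\qquad [\bl,\partial_p]=W^q{}_{,p}\,\partial_q-U_{,p}\,\bk\,.
\end{equation}
The Koszul formula gives
\begin{align}
\bn_{\bk}\bk&=0\,, & \bn_p\bk&=\bn_{\bk}\partial_p=-\omega_p\bk\,, \nonumber\\
\bn_{\bl}\bk&=\omega^p\partial_p-U'\bk\,, & \bn_{\bk}\bl&=-\omega^p\partial_p\,, \nonumber\\
\bn_p\bl&=\omega_p\bl+\chi^q_p\partial_q\,, & \bn_{\bl}\bl&=U'\bl-\nabla^pU\,\partial_p\,, \label{connection}\\
\bn_p\partial_q&={}^S\Gamma^m_{pq}\partial_m+\chi_{pq}\bk\,, & \bn_{\bl}\partial_p&=\bn_p\bl+[\bl,\partial_p]\,, \nonumber
\end{align}
where ${}^S\Gamma^m_{pq}$ are the Christoffel symbols of $h_{pq}$. Substituting into ${R(v,w)=[\bn_v,\bn_w]-\bn_{[v,w]}}$ and using the definitions (\ref{defs}), we find
\begin{align}
R(\bk,\partial_p)\bk&=-\omega'_p\bk\,, & R(\partial_p,\partial_q)\bk&=-F_{pq}\bk\,, \nonumber\\
R(\bk,\bl)\bk&=\omega'^p\partial_p-\Phi\bk\,, & R(\bl,\partial_p)\bk&=-A_p{}^q\partial_q-Y_p\bk\,, \\
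R(\partial_p,\partial_q)\bl&=F_{pq}\bl+C_{pq}{}^m\partial_m\,, & R(\bl,\partial_p)\bl&=Y_p\bl+X^q_p\partial_q\,. \nonumber
\end{align}
The second fundamental form ${\chi_{pq}\bk}$ of the wavefronts is null, so the Gauss equation reads ${R^{mn}{}_{pq}=\sR^{mn}{}_{pq}}$. Let the frame indices $0$ and $1$ refer to $\bk$ and $\bl$, with ${g_{01}=-1}$. Together with the pair symmetry of the Riemann tensor, the above relations give all the other components:
\begin{align}
&R^{1q}{}_{0p}=0\,, && R^{1m}{}_{pq}=0\,, && R^{pq}{}_{0m}=0\,, \nonumber\\
&R^{01}{}_{0p}=\omega'_p\,, && R^{1p}{}_{01}=\omega'^p\,, && R^{01}{}_{01}=\Phi\,, \nonumber\\
&R^{0q}{}_{0p}=-A^q{}_p\,, && R^{1q}{}_{1p}=-A_p{}^q\,, && R^{01}{}_{pq}=F_{pq}\,, \label{Riemann}\\
&R^{pq}{}_{01}=-F^{pq}\,, && R^{01}{}_{1p}=Y_p\,, && R^{0p}{}_{01}=Y^p\,, \nonumber\\
&R^{0m}{}_{pq}=C_{pq}{}^m\,, && R^{pq}{}_{1m}=-C^{pq}{}_m\,, && R^{0q}{}_{1p}=X^q_p\,. \nonumber
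\end{align}


\section{Components of the Lovelock tensor}
\label{appB}

In a non-zero term of (\ref{Lovelock}), each of the values $0$ and $1$ appears either exactly once in both rows of $\delta$, or not at all. We label a curvature factor by its null indices as ${[\hbox{upper}\,|\,\hbox{lower}]}$. For example, $R^{01}{}_{0p}$ is ${[01|0]}$ and $R^{pq}{}_{1m}$ is ${[\cdot|1]}$. By the first line of (\ref{Riemann}), the factors ${[1|0]}$, ${[1|\cdot]}$ and ${[\cdot|0]}$ vanish.

Every way of distributing the null indices over three or more factors involves one of these vanishing types. The same is true of every term of $E^1{}_0$, so the $kk$-component is zero.

If $i$ of the $j$ factors carry null indices, they can be placed in ${j!/(j-i)!}$ ways. The remaining factors then assemble into $\Pi_{(i)}$. Each factor with null indices has a \emph{weight} $\frac12$, multiplied by $2$ for each of its two index pairs that contains a null index. The \emph{sign} comes from moving the null indices to the front of both rows of $\delta$. For example, ${\delta^{p0m1s\ldots}_{q01nt\ldots}=-\delta^{pms\ldots}_{qnt\ldots}}$.

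The complete list of non-vanishing contributions is:

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcl}
component & factors & sign $\times$ weight & contribution\\ \hline
$-2E^1{}_p$ & $[01|0]$ & $-2$ & $-2\,Q^q_p\,\omega'_q$\\ \hline
$-2E^1{}_1$ & none & $+1$ & $L$\\
 & $[0|0]$ & $+2$ & $-2\,Q^p_qA^q{}_p$\\ \hline
$-2E^p{}_q$ & none & $+1$ & $L^p_q$\\
 & $[0|0]$ & $+2$ & $-2P^{pm}_{qn}A^n{}_m$\\
 & $[1|1]$ & $+2$ & $-2P^{pm}_{qn}A_m{}^n$\\
 & $[01|01]$ & $+2$ & $2\Phi\,Q^p_q$\\
 & $[0|0]\,[1|1]$ & $+4$ & $4\,T^{pms}_{qnt}A^n{}_mA_s{}^t$\\
 & $[01|\cdot]\,[\cdot|01]$ & $+1$ & $-T^{pms}_{qnt}F_{ms}F^{nt}$\\
 & $[01|0]\,[\cdot|1]$ & $-2$ & $2\,T^{pms}_{qnt}\,\omega'_mC^{nt}{}_s$\\
 & $[1|01]\,[0|\cdot]$ & $+2$ & $2\,T^{pms}_{qnt}\,\omega'^nC_{ms}{}^t$\\ \hline
$-2E^p{}_1$ & $[\cdot|1]$ & $-1$ & $P^{pm}_{nt}C^{nt}{}_m$\\
 & $[0|01]$ & $-2$ & $-2\,Q^p_qY^q$\\
 & $[0|0]\,[\cdot|1]$ & $+2$ & $2\,T^{pms}_{qnt}A^q{}_mC^{nt}{}_s$\\
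 & $[0|\cdot]\,[\cdot|01]$ & $-1$ & $T^{pms}_{qnt}C_{ms}{}^qF^{nt}$\\ \hline
$-2E^0{}_1$ & $[0|1]$ & $-2$ & $-2\,Q^p_qX^q_p$\\
 & $[0|\cdot]\,[\cdot|1]$ & $+1$ & $T^{pms}_{qnt}C_{pm}{}^qC^{nt}{}_s$\\ \hline
\end{tabular}
\end{center}

The other components follow from the symmetry of $E_{ab}$. Summing the entries, with ${J^p=E^p{}_1}$ and ${H=-E^0{}_1}$, gives (\ref{kp})--(\ref{ll}).


\end{document}
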